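\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathop{\mathbb{E}}}
\newcommand{\ca}{\mathcal A}
\newcommand{\cb}{\mathcal B}
\newcommand{\cg}{\mathcal G}
\newcommand{\bq}{\mathbf q}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}

\begin{document}
\title{Large prime factors of $X^3+2$: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Irving's theorem that $n^3+2$ has a prime factor above $X^{1+10^{-52}}$ for a positive proportion of $n\in(X,2X]$. The proof uses no sieve, no Weil bound and no machine computation, and it allows $10^{-52}$ to be replaced by $10^{-13}$.
\end{abstract}

\section{Introduction}

No polynomial $f\in\Z[X]$ of degree at least two is known to take infinitely many prime values. A more accessible problem, which goes back to Chebyshev, is to show for irreducible $f$ that the greatest prime factor $P(x;f)$ of
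$$\prod_{n\leq x}f(n)$$
is much larger than $x$. Hooley \cite{hooley2} was the first to gain a power of $x$, with $f=X^2+1$. He later did the same for $X^3+2$, subject to a conjecture on short Kloosterman sums \cite{hooley3}. Heath-Brown \cite{hb} proved unconditionally that a positive proportion of the values $n^3+2$ with $n\in(X,2X]$ have a prime factor above $X^{1+\varpi}$, where $\varpi=10^{-303}$. Irving \cite{irving} reached $\varpi=10^{-52}$. He combined Heath-Brown's main sieve estimate with computer-assisted bounds for the number of $n$ such that $n^3+2$ has many prime factors.

Heath-Brown's method was extended to certain quartics (see Dartyge and Maynard \cite{dm}) and, by Ermoshin \cite{ermoshin}, to all monic irreducible cubics. Very recently Hu \cite{hu} and Lee \cite{lee} independently gained a power of $x$ in every degree. Lee's proof depends on the Bombieri--Weil bound, and for cubics his exponent is below $10^{-93}$. Hu's proof, which we know only from the account in \cite{lee}, uses a sum-product estimate of Bourgain. We will prove the following result, which contains Irving's theorem.

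\begin{thm}\label{mainthm}
Put $\varpi=10^{-13}$. For every sufficiently large $X$ there are at least $\varpi X$ integers $n\in(X,2X]$ such that $n^3+2$ is divisible by a prime greater than $X^{1+\varpi}$. Consequently
$$P(x;X^3+2)\gg x^{1+\varpi}.$$
\end{thm}

By Chebyshev's method it is enough to show that $n^3+2$ often has a divisor $pq\geq X$, where $p$ and $q$ are primes below $X$. We deduce this from a power saving, Lemma \ref{weyl}, in the Weyl sums over the roots of $n^3+2$ modulo $pq$.

The closest earlier work is that of Lee \cite{lee}, and we follow its outline. From it we take the form of Chebyshev's argument in Lemma \ref{cheb}, and the parametrisation of the roots in Lemma \ref{param}, which has antecedents in \cite{hooley3,hb}. We also take the idea of removing an unwanted modulus $D$ by splitting into classes modulo $D$ before applying Cauchy's inequality. Lemma \ref{diff} is a version of the $q$-analogue of van der Corput's method used in \cite{hb,lee}, written in terms of the norms of Gowers \cite{gowers}.

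There are two main simplifications. Firstly, we need no bound for any individual complete exponential sum. The rational function in our phase is homogeneous in its three variables. On average over two of them, orthogonality can therefore replace the Riemann Hypothesis for curves, on which \cite{hb,irving,lee} all depend. This use of symmetry is in the spirit of Mordell \cite{mordell}. Secondly, our moduli have just two prime factors, whereas Heath-Brown's come from a sieve and Lee's have nine in the cubic case. We achieve this by raising the sum over $q$ to a power and grouping the terms according to a sum of reciprocals, a device familiar from work of Karatsuba \cite{karatsuba}. Each $n$ is then counted at most $78$ times, so the problem of multiplicities addressed in \cite{irving} does not arise.

We quote three classical results: the estimate (\ref{mertens}) below, the prime number theorem for progressions modulo $3$, and the Erd\H{o}s--Tur\'an inequality. Everything else is proved here. The parameters have been chosen for convenience, with no attempt to optimise $\varpi$.

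\section{Chebyshev's Approach}

Let $X$ be large. For $n\in(X,2X]$ write $n^3+2=s(n)t(n)$, where the prime factors of $s(n)$ are at most $3X$ and those of $t(n)$ exceed $3X$. Let $\ca$ be the set of these $n$ with $s(n)\geq X$, and let $\cb$ be the set of those for which $n^3+2$ has a prime factor greater than $X^{1+\varpi}$.

\begin{lem}\label{cheb}
We have $\#\cb\geq\#\ca-2\varpi X+O(X/\log X)$.
\end{lem}

\begin{proof}
Let $\nu(d)$ be the number of roots of $n^3+2$ modulo $d$. There are no roots modulo $4$ or $9$, so Hensel's lemma gives $\nu(p^k)\leq3$ for every prime power. We use the classical estimate (see \cite[Proposition 10.1]{dh})
\begin{equation}\label{mertens}
\sum_{p\leq x}\frac{\nu(p)\log p}{p}=\log x+O(1).
\end{equation}
Since $n^3+2\leq9X^3$, it gives
$$\sum_{X<n\leq2X}\log s(n)\leq\sum_{p\leq3X}\ \sum_{\substack{k\geq1\\p^k\leq9X^3}}\nu(p^k)\left(\frac{X}{p^k}+1\right)\log p=X\log X+O(X).$$
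Therefore
\begin{equation}\label{tsum}
\sum_{X<n\leq2X}\log t(n)\geq2X\log X+O(X).
\end{equation}

In general $t(n)\leq9X^3$, so $t(n)$ has at most two prime factors, counted with multiplicity. If $n\in\ca$ then $t(n)\leq9X^2$, so it has at most one. If $n\notin\cb$ then each of these factors is at most $X^{1+\varpi}$. Hence in every case
$$t(n)\leq9X^{2+2\varpi-1_{\ca}(n)+1_{\cb}(n)}.$$
The lemma follows on inserting this into (\ref{tsum}).
\end{proof}

To find elements of $\ca$ we use primes congruent to $2$ modulo $3$, for which cubing permutes the residue classes. If $d$ is a product of distinct such primes then there is exactly one integer $r_d\in[0,d)$ with $d\mid r_d^3+2$. We write $p\sim P$ to mean that $p$ is prime, $p\equiv2\pmod3$ and $P<p\leq5P/4$. Putting $e(x)=e^{2\pi ix}$, our task is to estimate
$$S(h)=\sum_{p\sim P}\sum_{q\sim Q}e\left(\frac{hr_{pq}}{pq}\right).$$

\section{Estimates for Periodic Functions}

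We write $\E$ for the average over a finite set, and $e_q(x)=e(x/q)$. Given a prime $q$ and a function $\phi:\F_q\to\F_q$, let $\Delta_v\phi(a)=\phi(a+v)-\phi(a)$. For $m\geq0$ define
$$U_m(\phi)=\E_{v_1,\ldots,v_m\in\F_q}\left|\E_{a\in\F_q}e_q\bigl(\Delta_{v_1}\cdots\Delta_{v_m}\phi(a)\bigr)\right|^2.$$
This is unchanged if the argument of $\phi$ is translated, or is multiplied by a nonzero constant. Our first estimate shows that $U_m(\phi)$ controls the correlation of $e_q(\phi)$ with any product of $m$ functions having short periods prime to $q$.

\begin{lem}\label{diff}
Let $q\leq2Q$ be prime, let $\phi:\F_q\to\F_q$, and let $I$ be a finite set of at least $Q^2$ consecutive integers. For $1\leq i\leq m$ suppose that $F_i:\Z\to\C$ satisfies $|F_i|\leq1$ and has a period $q_i\leq2Q$ with $q\nmid q_i$. Then
$$\left|\E_{a\in I}e_q(\phi(a))F_1(a)\cdots F_m(a)\right|^{2^{m+1}}\leq U_m(\phi)+O_m\left(\frac{Q^2}{\#I}\right).$$
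\end{lem}

\begin{proof}
Call the average $A$ and put $\epsilon=Q^2/\#I\leq1$. We use induction on $m$. The case $m=0$ follows by cutting $I$ into complete periods and a remainder of length less than $q$.

For $m\geq1$ let $Z=e_q(\phi)F_1\cdots F_{m-1}$. Replacing $a$ by $a+q_mx$, where $0\leq x<q$, changes $A$ by $O(\epsilon)$ and leaves $F_m(a)$ unchanged. Thus
$$A=\E_{a\in I}F_m(a)\E_{0\leq x<q}Z(a+q_mx)+O(\epsilon),$$
and Cauchy's inequality gives
$$|A|^2\leq\E_{0\leq x,y<q}\left|\E_{a\in I}Z(a+q_mx)\overline{Z(a+q_my)}\right|+O(\epsilon).$$
The inner average has the form considered in the lemma, with $m-1$ factors of periods $q_1,\ldots,q_{m-1}$, and with $\phi$ replaced by a translate of $\Delta_v\phi$. Here $v=q_m(x-y)$ is uniformly distributed in $\F_q$. We raise both sides to the power $2^m$, and apply H\"older's inequality and the induction hypothesis, to get
$$|A|^{2^{m+1}}\leq\E_{v\in\F_q}U_{m-1}(\Delta_v\phi)+O_m(\epsilon)=U_m(\phi)+O_m(\epsilon).$$
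This completes the induction.
\end{proof}

The functions $\phi$ that we need are built from the cubic forms
\begin{equation}\label{forms}
D=b^3+2c^3,\qquad G=a^2c+ab^2+4bc^2,\qquad N=a^3+6abc-2b^3+4c^3.
\end{equation}
For a prime $q\equiv2\pmod3$ and $a,b,c\in\F_q$ we set
$$\phi_{q,b,c}(a)=\frac{Dr_q+G}{DN}\in\F_q,$$
with the value $0$ when $DN=0$.

\begin{lem}\label{average}
If $q\equiv2\pmod3$ is a sufficiently large prime and $t\in\F_q^\times$ then
$$\sum_{\substack{b,c\in\F_q\\D\neq0}}U_{17}(t\phi_{q,b,c})\ll q,$$
with an absolute implied constant.
\end{lem}

\begin{proof}
For $\lambda\in\F_q^\times$ we have $\phi_{q,\lambda b,\lambda c}(\lambda a)=\lambda^{-3}\phi_{q,b,c}(a)$, whence
$$U_{17}(t\phi_{q,\lambda b,\lambda c})=U_{17}(t\lambda^{-3}\phi_{q,b,c}).$$
Every element of $\F_q^\times$ is a cube, so the sum in the lemma takes the same value for all $q-1$ choices of $t$. It therefore suffices to prove, for each $\phi=\phi_{q,b,c}$ with $D\neq0$, that
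\begin{equation}\label{allt}
\sum_{t\in\F_q}U_{17}(t\phi)\ll1.
\end{equation}
Write $\psi_{\mathbf v}=\Delta_{v_1}\cdots\Delta_{v_{17}}\phi$. By orthogonality, the left side of (\ref{allt}) is $q$ times the proportion of $(\mathbf v,a,a')\in\F_q^{19}$ for which $\psi_{\mathbf v}(a)=\psi_{\mathbf v}(a')$. The proportion of $\mathbf v$ with a zero coordinate is $O(1/q)$. We will show that for every other $\mathbf v$ the function $\psi_{\mathbf v}$ takes each value $O(1)$ times, and (\ref{allt}) will follow.

Say that a rational function over $\F_q$ has type $d$ if it can be written as $f/g$, with polynomials satisfying $f\neq0$ and $\deg f<\deg g=d$. Such a function $R$ takes each value at most $d$ times, and has between $1$ and $d$ poles in $\overline{\F}_q$. If $v\in\F_q^\times$ and $d<q$ then this set of poles is not invariant under translation by $v$, since each orbit has $q$ elements. Hence $\Delta_vR\neq0$, and so $\Delta_vR$ has type $2d$.

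Since $D\neq0$ we have $(b,c)\neq(0,0)$, so $(Dr_q+G)/(DN)$ has type $3$ as a function of $a$. It agrees with $\phi$ at all but at most three points. If $q>3\cdot2^{17}$ and no $v_i$ vanishes, it follows that $\psi_{\mathbf v}$ agrees at all but $O(1)$ points with a function of type $3\cdot2^{17}$. It therefore takes each value $O(1)$ times.
\end{proof}

\section{Estimate for $S(h)$}

Throughout this section $Q$ is large, implied constants are absolute, and
$$Q^7\leq P\leq Q^8,\qquad1\leq h\leq Q^{1/2},\qquad B=\lfloor(2P)^{1/3}\rfloor,\qquad\eta=5\times10^{-8}.$$
We begin by removing $p$ from the denominator of $r_{pq}/(pq)$. The letters $D,G,N$ continue to denote the forms (\ref{forms}), and $\bar q$ denotes an inverse of $q$ modulo $|D|$.

\begin{lem}\label{param}
For each $p\sim P$ there are integers $a,b,c,j,w$ with
$$|a|,|b|,|c|\leq B,\qquad D\neq0,\qquad N=jp,\qquad1\leq|j|\leq26,$$
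such that, for every $q\sim Q$ not dividing $D$,
$$e\left(\frac{hr_{pq}}{pq}\right)=e\left(\frac{hw\bar q}{D}\right)e_q\bigl(hj\phi_{q,b,c}(a)\bigr)+O(Q^{-1/2}).$$
\end{lem}

\begin{proof}
Since $(B+1)^3>p$, the pigeonhole principle gives a nonzero integer triple $(a,b,c)\in[-B,B]^3$ with $a+br_p+cr_p^2\equiv0\pmod p$. As $B<p$ we have $(b,c)\neq(0,0)$, so $D\neq0$. Put $u=br_p+cr_p^2$. Expanding and using $r_p^3\equiv-2$, we find that
$$u^3\equiv-2b^3+4c^3-6bcu,\qquad b^2u-cu^2\equiv Dr_p+4bc^2\pmod p.$$
Since $u\equiv-a$, these congruences say that $p\mid N$ and $p\mid Dr_p+G$. Define $j=N/p$ and $w=(Dr_p+G)/p$. The integer $N$ is the norm of the nonzero element $a-b\sqrt[3]2+c\sqrt[3]4$ of $\Q(\sqrt[3]2)$, and $|N|\leq13B^3\leq26p$. Hence $1\leq|j|\leq26$.

Now let $q\sim Q$ with $q\nmid D$, and note that $q\nmid jp=N$. We have $r_{pq}\equiv r_p\pmod p$ and $r_{pq}\equiv r_q\pmod q$. Therefore $z=(Dr_{pq}+G)/p$ is an integer satisfying
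$$z\equiv w\pmod{|D|},\qquad z\equiv Dj\phi_{q,b,c}(a)\pmod q.$$
By the Chinese Remainder Theorem,
$$\frac{r_{pq}}{pq}+\frac{G}{Dpq}=\frac{z}{Dq}\equiv\frac{w\bar q}{D}+\frac{j\phi_{q,b,c}(a)}{q}\pmod1.$$
Finally $G\ll p$, so $hG/(Dpq)\ll Q^{-1/2}$.
\end{proof}

Fix one such choice for each $p$. The map $p\mapsto(j,a,b,c)$ is injective, because $p=N/j$. We call a prime $q\sim Q$ \emph{good} for $(j,b,c)$ if $q\nmid D$ and
$$U_{17}(khj\phi_{q,b,c})\leq Q^{-1/3}\qquad\text{for all integers $k$ with }1\leq|k|\leq9.$$
Here $q\nmid khj$, and exactly $q$ pairs $(b,c)$ modulo $q$ have $q\mid D$. Lemma \ref{average} thus shows that, for given $q$ and $j$, the prime $q$ is good for all but $O(Q^{4/3})$ classes $(b,c)$ modulo $q$. Since $B\geq q$, the exceptional classes contain $O(B^2Q^{-2/3})$ pairs with $|b|,|c|\leq B$. On summing over $j$, $a$ and $q$, we see that $S(h)$ has only $O(PQ^{1/3})$ terms in which $q$ is not good. Lemma \ref{param} now gives
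\begin{equation}\label{reduction}
|S(h)|\leq\sum_{1\leq|j|\leq26}\ \sum_{\substack{|b|,|c|\leq B\\D\neq0}}\ \sum_{|a|\leq B}T_{j,b,c}(a)+O(PQ^{1/2}),
\end{equation}
where
$$T_{j,b,c}(a)=\max_{y\in\Z}\left|\sum_{q\text{ good}}e\left(\frac{y\bar q}{D}\right)V_q(a)\right|,\qquad V_q(a)=e_q\bigl(hj\phi_{q,b,c}(a)\bigr).$$

We fix $j,b,c$ and write $T=T_{j,b,c}$. To remove the maximum we take the ninth power of the sum over $q$, which has many more terms than there are classes modulo $|D|$. Let $\cg_s$ be the set of tuples $\bq=(q_1,\ldots,q_9)$ of good primes with
$$\bar q_1+\cdots+\bar q_9\equiv s\pmod{|D|},$$
and put $V_{\bq}=V_{q_1}\cdots V_{q_9}$. The factor involving $y$ is constant on each $\cg_s$, so
\begin{equation}\label{ninth}
T(a)^9\leq\sum_{s\bmod|D|}\left|\sum_{\bq\in\cg_s}V_{\bq}(a)\right|.
\end{equation}

Suppose that $\bq'$ is not a permutation of $\bq$. Then $V_{\bq}\overline{V_{\bq'}}$ is a product of powers $V_q^{k_q}$ over at most $18$ distinct good primes, and at least one exponent satisfies $1\leq|k_q|\leq9$. We apply Lemma \ref{diff} at this prime with $m=17$. For the $F_i$ we take the other factors, adding copies of the constant function $1$ if necessary. Since $Q^2/B\ll Q^{-1/3}$, we obtain
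$$\E_{|a|\leq B}V_{\bq}(a)\overline{V_{\bq'}(a)}\ll Q^{-1/(3\cdot2^{18})}\leq Q^{-18\eta}.$$
Each $\bq$ has at most $9!$ permutations, and therefore
$$\E_{|a|\leq B}\left|\sum_{\bq\in\cg_s}V_{\bq}(a)\right|^2\ll\#\cg_s+Q^{-18\eta}(\#\cg_s)^2.$$
We have $\sum_s\#\cg_s\leq Q^9$ and $|D|\leq3B^3\ll Q^8$. Averaging (\ref{ninth}) and using Cauchy's inequality, first in $a$ and then in $s$, we deduce that
$$\E_{|a|\leq B}T(a)^9\ll\sum_{s\bmod|D|}\left((\#\cg_s)^{1/2}+Q^{-9\eta}\#\cg_s\right)\ll(|D|Q^9)^{1/2}+Q^{9-9\eta}\ll Q^{9-9\eta}.$$
By H\"older's inequality $\sum_{|a|\leq B}T(a)\ll BQ^{1-\eta}$. There are $O(B^2)$ triples $(j,b,c)$ in (\ref{reduction}) and $B^3\ll P$, so we arrive at our main estimate.

\begin{lem}\label{weyl}
Let $\eta=5\times10^{-8}$ and let $Q$ be sufficiently large. If $Q^7\leq P\leq Q^8$ and $h$ is an integer with $1\leq h\leq Q^{1/2}$ then
$$S(h)\ll PQ^{1-\eta}.$$
\end{lem}

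\section{Proof of Theorem \ref{mainthm}}

The Erd\H{o}s--Tur\'an inequality \cite[Chapter 1]{montgomery} states that, for points $x_1,\ldots,x_M\in[0,1)$, an interval $J\subseteq[0,1)$ and an integer $H\geq1$,
$$\bigl|\#\{i:x_i\in J\}-M|J|\bigr|\ll\frac MH+\sum_{h=1}^H\frac1h\left|\sum_{i=1}^Me(hx_i)\right|.$$

Put $\delta=\eta/10=5\times10^{-9}$, and let $P$ and $Q$ be integer powers of $5/4$ with
\begin{equation}\label{boxes}
X^{0.115}\leq Q\leq X^{0.125},\qquad2X\leq PQ\leq X^{1+\delta}.
\end{equation}
These conditions imply that $Q^7\leq P\leq Q^8$ and $X^{7/8}\leq P\leq X^{0.9}$. We apply the inequality to the points $r_{pq}/(pq)$ with $p\sim P$ and $q\sim Q$, taking
$$H=\lfloor Q^{1/2}\rfloor,\qquad J=\left(\frac{X}{PQ},\frac{5X}{4PQ}\right].$$
The number of primes up to $x$ which are congruent to $2$ modulo $3$ is $(1+o(1))x/(2\log x)$, so
$$M|J|=(1+o(1))\frac{P}{8\log P}\cdot\frac{Q}{8\log Q}\cdot\frac{X}{4PQ}\geq\frac{X}{30\log^2X}.$$
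By Lemma \ref{weyl} the error term is
$$\ll PQ^{1-\eta}\log X\leq X^{1+\delta-0.115\eta}\log X=o(X/\log^2X).$$
Hence at least $X/(32\log^2X)$ of the points lie in $J$. For each of them the integer $n=r_{pq}$ satisfies
$$X<n\leq(5/4)^3X<2X.$$
Moreover $pq\mid n^3+2$ with $p,q\leq X\leq pq$, so $n\in\ca$.

The number of pairs $(P,Q)$ satisfying (\ref{boxes}) is
$$(1+o(1))\frac{0.01\,\delta\log^2X}{\log^2(5/4)}\geq10^{-9}\log^2X,$$
since $\log^2(5/4)<1/20$. Different pairs $(P,Q)$ give disjoint sets of pairs $(p,q)$. We have therefore found at least $10^{-9}X/32$ pairs $(p,q)$ with $r_{pq}\in\ca$.

A number $n^3+2\leq9X^3$ has at most $3$ prime factors $p>X^{7/8}$ and at most $26$ prime factors $q>X^{0.115}$. Thus each $n$ arises from at most $78$ pairs, and
$$\#\ca\geq\frac{10^{-9}}{32\cdot78}X\geq4\times10^{-13}X=4\varpi X.$$
Lemma \ref{cheb} now gives $\#\cb\geq(2\varpi+o(1))X\geq\varpi X$, which is the first assertion of Theorem \ref{mainthm}. The second follows on taking $X=x/2$. \qed

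\end{document}
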